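# Existence of Turbulent Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crystals with heterophase turbulence are proved to exist as equilibrium states of short-range lattice gases. In any dimension $d\ge2$, the periodic density of the crystalline phase, the density of the disordered phase, and their volume fractions can be prescribed to any accuracy. A translation-invariant Hamiltonian with finite, temperature-independent couplings is constructed, all of whose pure periodic states at low temperature are crystals containing randomly located molten regions. The size of these regions grows exponentially with inverse temperature. The averaged two-phase picture is derived, and heterophase quasiergodicity is proved for a local chaotic dynamics.

## 1. Typical Scales of Turbulent Crystals

A crystal is called *turbulent*, in the terminology of Yukalov and Yukalova [1], if molten regions keep forming and vanishing in it at random places, while its density averaged over long times remains periodic:
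$$\overline\rho(x)=w_1\rho_1(x)+w_2\rho_2 ,\qquad w_1+w_2=1. \tag{1}$$
Here $\rho_1$ is the periodic density of the crystalline phase, $\rho_2$ is the uniform density of the disordered phase, and $w_1,w_2$ are the *phase probabilities*. The motion has to be sensitive to initial data, chaotic in space at each instant, and drawn to a strange attractor. Ruelle [2] gave the same name to solids with static nonperiodic order, which are not our subject.

A molten region has a size, the *coherence radius* $r_{coh}$, and a lifetime, the *coherence time* $\tau_{coh}$. It represents a phase only if these far exceed the interaction radius and the local-equilibrium time:
$$r_{int}\ll r_{coh},\qquad \tau_{loc}\ll\tau_{coh}. \tag{2}$$
It is *mesoscopic* if, in addition, $r_{coh}$ stays finite in an infinite sample.

These requirements are hard to combine. Surface tension normally leaves large droplets a negligible share of the volume. If their share is not small, they tend to cut the crystal into pieces with unrelated lattice positions.

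Heterophase fluctuations go back to Frenkel [3], and their statistical theory is due to Yukalov [4]. The case for turbulent crystals [1,5,6] rests on a Hamiltonian already averaged over phase configurations, with an interaction of infinite range. Stable solutions were found numerically for mean occupations below $0.323$. That model has no coherence radius and does not break translation symmetry, and Eq. (1) was obtained by assuming quasiergodicity. Later treatments, up to the reviews [7,8], use the same averaging.

Rigorous crystallization theory [9,10] describes small perturbations of a periodic ground state. Polygonal Markov fields [11] give random two-phase patterns, but have no crystalline order. Local matching rules have been used to design zero-temperature limits of translation-invariant states [12] and quasicrystalline states [13]. We know of no earlier proof that a pure state of a short-range system can combine crystalline order with a nonvanishing fraction of arbitrarily large molten regions. Below this is proved, with no restriction on the mean density or on the molten fraction.

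## 2. Short-Range Lattice Gas

Consider $\mathbb Z^d$, $d\ge2$, with unit vectors $a_1,\dots,a_d$ and the maximum norm. Two sets *touch* if their distance is at most one, and connectedness is understood in this sense. The set of sites touching $S$ is $\overline S$. The sites $x-a_k$ are the *predecessors* of $x$. A *box* is a product of integer intervals, with sides $\ell_k$ counted in sites. The *window* $x+\{0,1\}^d$ is *bad* for $S$ if its intersection with $S$ is neither empty nor a box.

Fix a nonconstant periodic function $\rho_1$ and a number $\rho_2$, both with rational values in $[0,1]$. Let $G$ be the quotient of $\mathbb Z^d$ by the periods of $\rho_1$. The model also depends on two integers $m$ and $q$.

Each site carries a variable $s_x\in G\cup\{*\}$. If $s_x=*$, the site is *disordered* and we put $\phi_x=1$. Otherwise it is *crystalline*, $\phi_x=0$, and $s_x$ is its position in the unit cell. Then $\sigma_x=s_x-x\in G$ is the local *displacement* of the crystal. Every value of $s_x$ is split into the same number of states of equal energy. A fraction $\rho_1(s_x)$ of them, or $\rho_2$ if $s_x=*$, are occupied ($e_x=1$), and the rest are empty ($e_x=0$).

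Each site also carries bits $\xi^1_x,\dots,\xi^q_x$. A connected component of the set $\xi^j=\{x:\xi^j_x=1\}$ is a *grain* of generation $j$. Generation $i$ is *senior* to $j$ if $i>j$.

The *melting rule* sets $F_x=1$ if $x$ lies in a grain, touches no grain senior to it, and has all its predecessors in that grain disordered. Otherwise $F_x=0$. The site $x$ is a *defect* if at least one of the following holds:

1. The window at $x$ is bad for some $\xi^j$.
2. $\phi_x\ne F_x$.
3. For some $k$, the sites $x$ and $x+a_k$ are *mismatched*: both are crystalline and $s_{x+a_k}\neq s_x+a_k$.

Let $D$ be the set of defects. Finally, for each $j$ and each $I\subset\{1,\dots,d\}$, put
$$\chi_x^{jI}=\xi^j_x\prod_{k\notin I}\bigl(1-\xi^j_{x-a_k}\bigr), \tag{3}$$
and attach to the site an internal degree of freedom with energy $E_x^{jI}$, as follows.

- For $I\neq\emptyset$, it has $2^{j|I|}$ levels of energy zero and two further levels. Their energy is $|I|$ if $\chi^{jI}_x=0$, and $U$ if $\chi_x^{jI}=1$.
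- For $I=\emptyset$, it has $m4^{jd}$ levels. All have energy zero if $\chi_x^{j\emptyset}=0$. Otherwise one has energy $2d$ and the others have energy $U$.

The grand Hamiltonian is
$$H=U|D|+\sum_{x,j,I}E_x^{jI},\qquad U=2^{d+2}d^2(1+2q3^d). \tag{4}$$
It is translation invariant and independent of temperature, and $r_{int}=2$.

The internal levels give the grains small free energies proportional to their volumes, faces and edges, as in morphological models of microemulsions [14]. The melting rule is a local relative of Matérn's thinning [15]. It lets junior droplets give way to senior ones without cutting off any piece of the crystal.

Our main result is the following. Here and below, $C$ and $c$ denote positive constants independent of the inverse temperature $\beta$, and $R=e^\beta$.

**Theorem.** *Let $0<w<1$ and $0<\varepsilon<\min(w,1-w)$. One can choose $m$ and $q$ so that, for all sufficiently large $\beta$, the Hamiltonian (4) has distinct extremal Gibbs states $\mu_g$, $g\in G$, which are translates of one another and have the following properties.*

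**(A) Stability.** *Every periodic Gibbs state is a mixture of the $\mu_g$. The probability $w_1=\mu_g(\phi_x=0)$ does not depend on $g$ or $x$, and $|w_1-w|<\varepsilon$.*

**(B) Crystalline order.** *The state $\mu_0$ has the periods of $\rho_1$, and*
$$|\mu_0(e_x)-w_1\rho_1(x)-w_2\rho_2|\le R^{-d-1}. \tag{5}$$
*There is no hidden order in the molten regions: any pattern made only of disordered sites has a translation-invariant probability.*

**(C) Large regions.** *In a cube of side $r\le R$, the law of $(s,e)$ under $\mu_0$ is within total variation distance $Cr/R$ of $w_1\nu_1+w_2\nu_2$. Here $\nu_1$ is the ideal crystal $\sigma\equiv0$, and $\nu_2$ is the ideal lattice gas $s\equiv *$.*

**(D) Spatial chaos.** *If $|f|,|f'|\le1$ depend on finite sets $X,X'$ at distance $r$, then*
$$|\mu_0(ff')-\mu_0(f)\mu_0(f')|\le C(|X|+|X'|)\,e^{-cr/R}. \tag{6}$$
*A given site lies in a connected disordered set of diameter above $r$ with probability at most $Ce^{-cr/R}$.*

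By (C) and (D), $r_{coh}$ is of order $e^\beta$. The theorem is proved in Section 3, and the motion is treated in Section 4.

## 3. Origin of Heterophase States

We rewrite the model as a gas of large boxes and rare defective objects, and then read off its properties. Throughout, $\beta$ is taken large after $m$ and $q$ have been fixed.

### 3.1 Weights of grains

Let $M_I(S)$ count the sites $x\in S$ with $x-a_k\notin S$ for all $k\notin I$. Write $M=M_\emptyset$ and $R_j=2^jR$. Given $(\xi,s)$, all remaining variables are independent. Summing over them leaves, up to a constant factor, the weight
$$\lambda^{|D|}\prod_{\text{grains}}\zeta_j(\gamma),\qquad \lambda=R^{-U},\qquad \zeta_j(\gamma)=\prod_I f_{jI}^{\,M_I(\gamma)}, \tag{7}$$
where $j$ is the generation of $\gamma$ and
$$\begin{aligned}
f_{jI}&=\frac{2^{j|I|}+2\lambda}{2^{j|I|}+2R^{-|I|}}=\exp\{-(2+o(1))R_j^{-|I|}\}\qquad(I\ne\emptyset),\\
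f_{j\emptyset}&=\frac{R^{-2d}+(m4^{jd}-1)\lambda}{m4^{jd}}=\frac{1+o(1)}{mR_j^{2d}}.
\end{aligned} \tag{8}$$

Introduce the *reduced size*
$$V_j(S)=\sum_I R_j^{-|I|}M_I(S)=\sum_{x\in S}\prod_k\bigl(R_j^{-1}+\mathbf 1[x-a_k\notin S]\bigr). \tag{9}$$
For a box it equals $\prod_k(1+\ell_k/R_j)$. With $z=3/m$, and since $3>e$, Eq. (8) gives
$$\zeta_j(S)\le (zR_j^{-2d})^{M(S)}e^{-V_j(S)}. \tag{10}$$

The *hull* of $S$ is the smallest box containing it, and $L(S)$ is the longest side of the hull. From Eq. (9),
$$|S|R_j^{-d}\le V_j(S)\le2^d|S|,\qquad V_i(S)\le M(S)+2^{j-i}V_j(S)\quad(i>j). \tag{11}$$
For connected $S$ we also have $V_j(S)\ge L(S)/R_j$, since every slice $x_k=\text{const}$ that meets $S$ contributes to $M_{\{k\}}(S)$.

For a box $B$, put $\psi_j(B)=zR_j^{-2d}e^{-V_j(B)/2}$. There is a constant $C_0$, depending only on $d$, such that for every finite $S$
$$\sum_{B\text{ touching }S}\psi_j(B)\le C_0zV_j(S). \tag{12}$$
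To see this, pick a coordinatewise minimal site $x$ of $S\cap\overline B$. For each $k$, either $x$ lies on the lower $k$-face of $\overline B$, or $x-a_k\notin S$. The number of positions of a box with given sides is therefore at most
$$\sum_{x\in S}\prod_k\bigl(1+(\ell_k+1)\mathbf 1[x-a_k\notin S]\bigr)\le R_j^dV_j(S)\prod_k\Bigl(1+\frac{\ell_k+1}{R_j}\Bigr).$$
Summing over the sides, with $V_j(B)\ge\sum_k\ell_k/R_j$, yields Eq. (12). We take $m$ so large that
$$2^{d+2}C_0z\le1. \tag{13}$$

One geometric fact is needed. *Every finite set $S$ can be partitioned into boxes, each of which either is a whole component of $S$ or meets a bad window.*

In dimension one, take the components. In higher dimension, partition each slice $x_d=\text{const}$ by induction. A piece meeting a bad window of its slice also meets a bad window of $S$, and we keep it. The remaining pieces are exactly those components of slices that are boxes. Stack equal ones from consecutive slices into maximal prisms.

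Suppose a prism with cross-section $B$ meets no bad window. In each window joining its top layer to the next slice, the upper pattern is then either empty or a copy of the lower one. Windows sharing a site of $B$ make the same choice. Hence the next slice intersects $\overline B$ in $\emptyset$ or in $B$, and maximality excludes the latter. The same holds at the bottom, so the prism is a component, as required.

Consequently, a connected set $\gamma$ with $b(\gamma)$ bad windows splits into at most $1+2^db(\gamma)$ boxes.

### 3.2 Gas of polymers

An *excitation* is a configuration $(\xi,s)$ that coincides with the ideal crystal, $\xi=0$ and $\sigma=0$, outside a finite set. Let $\Delta=\{x:\phi_x\neq F_x\}$. Since $F_x$ vanishes outside the grains and involves $\phi$ only at predecessors, any finite $\xi$ and $\Delta$ determine $\phi$ uniquely by recursion.

A site of a grain is *blocked* if it touches a senior grain. The *melt* of a grain is the set of its unblocked disordered sites. A grain is *damaged* if it touches a defect, and *intact* otherwise. The definitions imply three facts.

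(i) Melts of different grains do not touch. A disordered site outside all melts is a defect.

(ii) The melt of $\gamma$ depends only on $\gamma$, on $\Delta\cap\gamma$, and on the senior grains touching $\gamma$. Indeed, if a blocked site $x\in\gamma$ precedes an unblocked one, then $x$ lies in no senior grain, so $F_x=0$.

(iii) An intact grain is a box. Its melt consists of those $y$ for which the box spanned by the lower corner and $y$ contains no blocked site. From any other site of the grain, one can leave the grain along $a_1$ without entering the melt. Hence the complement of the melt is connected by nearest-neighbour steps.

We *link* two touching defects, a defect and a grain touching it, and a damaged grain and a senior grain touching it. A *polymer* $\Gamma$ is an excitation whose defects and grains form a single linked cluster. It is either a *free box*, that is, one intact grain, or it is *defective*. Its *support* is the union of its defects and grains. Touching, the hull and $L(\Gamma)$ refer to the support, and $\zeta(\Gamma)$ is the weight (7).

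Two polymers are *compatible* if no link arises between their elements and no two of their grains of the same generation touch. Incompatible polymers always touch. Free boxes of different generations are always compatible.

*Excitations correspond bijectively to finite families of pairwise compatible polymers, and the weights multiply.* The grains and the set $\Delta$ are distributed among the linked clusters. By (ii), the melt of a damaged grain is fixed by its own cluster. It remains to distribute the displacement.

Let $K\subset\mathbb R^d$ be the union of the closed unit cubes centred at disordered sites and the unit faces separating mismatched sites. Then $\sigma$ is a locally constant function on the complement of $K$, vanishing at infinity. By (i) and the definition of links, $K$ is a disjoint union of compact sets. There is one set for the melt of each intact grain. There is also one set $K_\Gamma$ for each defective cluster, coming from its defects and the melts of its damaged grains.

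For disjoint compact sets, a locally constant function on the complement of the union, vanishing at infinity, is uniquely a sum of such functions on the separate complements. This is the Mayer–Vietoris sequence together with $H^1(\mathbb R^d;G)=0$. By (iii), intact melts contribute zero. Thus
$$\sigma=\sum_{\Gamma\text{ defective}}\sigma^\Gamma, \tag{14}$$
where $\sigma^\Gamma$ vanishes outside the hull of $\Gamma$.

The other terms are locally constant near $K_\Gamma$, so $\sigma^\Gamma$ produces exactly the mismatches of its own cluster. Each cluster, supplied with $\sigma^\Gamma$, is therefore a polymer with unchanged defects.

Conversely, given compatible polymers, unite their grains and their sets $\Delta$, and use Eq. (14). By compatibility and (ii), the sets $K_\Gamma$ are unchanged and are disjoint from each other and from the intact melts. No defect is gained or lost. This proves the correspondence.

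### 3.3 Rarity of defects

We use the tree estimate familiar from cluster expansions [16]. Let items $\alpha$ have weights $\omega(\alpha)\ge0$ and a symmetric linking relation. If
$$\sum_{\alpha'\text{ linked to }\alpha}\omega(\alpha')e^{A(\alpha')}\le A(\alpha)\quad\text{for all }\alpha, \tag{15}$$
then the sum of $\prod_{\alpha'\ne\alpha}\omega(\alpha')$ over finite linked clusters containing $\alpha$ is at most $e^{A(\alpha)}$. This follows by induction on the depth of a spanning tree, since $\prod(1+\omega e^A)\le\exp\sum\omega e^A$.

Put $\theta=R^{-2^{d+2}d^2}$ and $\delta=1/(4R_q^d)$. First we sum over the shapes of one grain:
$$\sum_{\gamma\ni0\text{ connected}}\theta^{b(\gamma)}e^{-\delta|\gamma|}\le Q\equiv\sum_{B\ni0}e^{-\delta|B|/2}\le CR^{2d^2}. \tag{16}$$
The bound on $Q$ uses $|B|\ge\sum_k\ell_k/d$. For the first inequality, split $\gamma$ into a box containing the origin and at most $2^db(\gamma)$ other boxes. Apply the tree estimate to touching boxes, with $\omega(B)=R^{-4d^2}e^{-\delta|B|}$ and $A(B)=\delta|B|/2$. Condition (15) holds because $3^dR^{-4d^2}Q\le\delta/2$.

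Next, *a polymer is determined by its grains, its defect set $D$, and the values of $s$ on $\overline D$.* These data give $\phi$ by recursion. Let $x\notin\overline D$ be crystalline, and suppose that all $x+a_k$ are disordered. By (i), they lie in the melt of one grain. The window at $x$ is not bad and $d\ge2$, so this grain contains $x$. But then $F_{x+a_1}=0$, which makes $x+a_1$ a defect, a contradiction.

So some $x+a_k$ is crystalline and has the same displacement as $x$. Repeating this step leads to $\overline D$ or to infinity, where $\sigma$ is known. Hence at most $N^{|D|}$ polymers share the same grains and defects, with $N=(|G|+1)^{3^d}$.

A defect touches at most $q3^d$ grains, and its window is bad for at most $q$ of them. By the choice of $U$,
$$\lambda^{|D|}\le\theta^{|D|}\prod_{\gamma\text{ damaged}}\theta^{1+b(\gamma)}.$$
Let $\|\Gamma\|=|D|+\frac14\sum_{\text{grains}}V_j(\gamma)$. The sum of $\zeta(\Gamma)e^{\|\Gamma\|}$ is then dominated by a sum over linked clusters of the following items.

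| Item | $\omega$ | $A$ |
|---|---|---|
| defect | $eN\theta$ | $1$ |
| intact grain $B$ | $\zeta_j(B)e^{V_j(B)/4}$ | $V_j(B)/4$ |
| damaged grain $\gamma$ | $\theta^{1+b(\gamma)}\zeta_j(\gamma)e^{V_j(\gamma)/4}$ | $qM(\gamma)+V_j(\gamma)/2$ |

By Eqs. (10) and (11), $\omega e^A\le\psi_j(B)$ for an intact grain, and $\omega e^A\le\theta^{1+b(\gamma)}e^{-\delta|\gamma|}$ for a damaged one. The total of $\omega e^A$ over defects and damaged grains touching a given site is thus at most $3^d\theta(e^2N+qQ)\le\delta$. This verifies condition (15) for defects and intact grains, which are linked to no other items.

For a damaged grain, such neighbours contribute at most $\delta|\gamma|\le V_j(\gamma)/4$. By Eqs. (11)–(13), its senior intact neighbours contribute at most
$$C_0z\sum_{i>j}V_i(\gamma)\le qM(\gamma)+V_j(\gamma)/4.$$
So condition (15) holds for all items, and $\sum_{\Gamma:\,0\in D}\zeta(\Gamma)e^{\|\Gamma\|}\le e^2N\theta$.

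Now $L(\Gamma)\le4R_q\|\Gamma\|$. The weights are invariant under translations of $(\xi,\sigma)$, and at most $(L+2)^d$ translates of a hull touch a given site $x$. Therefore
$$\sum_{\substack{\Gamma\text{ defective}\\ \text{hull touching }x}}\zeta(\Gamma)L(\Gamma)^de^{L(\Gamma)/8R_q}\le CR^{2d}\theta\le R^{-d-1}. \tag{17}$$

### 3.4 Pure states

Put $h(\Gamma)=V_j(B)$ for a free box $B$ of generation $j$, and $h(\Gamma)=qL(\Gamma)^d$ for a defective polymer. Then $h\ge1$. Let $\hat\zeta=\zeta\,h\,e^{L/8R_q}$, which for a free box is at most $\psi_j(B)$. Equations (11)–(13) and (17) give
$$\sum_{\Gamma'\text{ incompatible with }\Gamma}\hat\zeta(\Gamma')\le\tfrac12h(\Gamma). \tag{18}$$
Indeed, the left side is at most $C_0zV_j(B)+q|B|R^{-d-1}$ for a free box, and at most $(2^dC_0z+R^{-d-1})qL^d$ for a defective polymer. The same equations, with $V_i\le2^{qd}V_j$ for all $i,j$, give
$$\sum_{\Gamma'\text{ touching }\Gamma}\hat\zeta(\Gamma')\le Ch(\Gamma),\qquad \sum_{\Gamma:\,x\in\text{hull}}\hat\zeta(\Gamma)\le C. \tag{19}$$

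We now follow the construction of Fernández, Ferrari and Garcia [17]. On an auxiliary time axis, *trials* of each polymer $\Gamma$ are born at Poisson rate $\zeta(\Gamma)$ and live for independent exponential times of mean one. The *parents* of a trial are the incompatible trials alive at its birth. A trial is *accepted* if none of its parents is.

If only polymers supported in a finite cube are used, the accepted trials form a reversible Markov chain. At time zero they have the law of the polymer gas in that cube. By Section 3.2, this is the law (7) on excitations whose grains and defects lie in the cube. It satisfies the Gibbs conditions away from the boundary.

Let the *clan* of $x$ consist of the trials alive at time zero whose hull contains $x$, the trials alive at time zero that touch these, and all their ancestors. By (ii) and Eq. (14), the clan determines $(\xi_x,s_x)$, and deleting any other trials has no effect at $x$.

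Every member of the clan is reached from $x$ by a chain of distinct trials. The trials of $\Gamma$ alive at a given instant are Poisson with mean $\zeta(\Gamma)$. So the expected number of chains of a given form, with polymers $\Gamma_0,\dots,\Gamma_n$, is $\prod_i\zeta(\Gamma_i)$. Insert the factor $h(\Gamma_n)\ge1$ and sum from the last polymer to the first, using Eqs. (18) and (19). This gives
$$\sum_{\text{chains}}\prod_i\zeta(\Gamma_i)e^{L(\Gamma_i)/8R_q}\le C.$$
A chain stays within distance $\sum_iL(\Gamma_i)$ of $x$. Hence the clan is almost surely finite, and its radius $r_x$ obeys
$$\mathsf P(r_x>r)\le Ce^{-r/8R_q}. \tag{20}$$

The finite-volume laws therefore converge to a Gibbs state $\mu_0$, in which the law of $(\xi,\phi,\sigma)$ is translation invariant. The occupations and internal levels are restored by independent local choices, which only changes the constant in Eq. (20).

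Adding $g$ to every crystalline $s_x$ is a symmetry of $H$ and produces $\mu_g$. Translation by $y$ carries $\mu_0$ to $\mu_{-y}$. By Eqs. (14) and (17), a site is crystalline with $\sigma_x\ne0$ with probability at most $R^{-d-1}$. These facts prove (B).

To obtain Eq. (6), compute $f$ from the trials supported at distance less than $r/2$ from $X$, and $f'$ likewise. The two results are independent, and Eq. (20) bounds the probability that either is wrong. By (i), a connected disordered set lies in the support of one polymer, so Eq. (20) also bounds its diameter. This proves (D).

Now let $f$ be local, and let $|f'|\le1$ depend on all sites with $|x|>n$. Compute $f$ from the trials supported in $|x|\le n/2$, and $f'$ from the others. By Eq. (20), summed over sites, the probability of error tends to zero as $n\to\infty$, uniformly in $f'$. Thus $\mu_0$ is trivial on tail events, which is equivalent to extremality [18, Ch. 7].

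### 3.5 Averaged picture

In this subsection, all trials are those alive at time zero. The number of free-box trials containing $x$ is Poisson with mean $\eta=\sum_j\sum_{B\ni x}\zeta_j(B)$. If there are none, $x$ is crystalline unless it lies in a defective trial.

Otherwise, choose such a box $B$ of the most senior generation present, say $j$. Then $x$ is disordered unless one of the following occurs:

- $B$ has a parent;
- $B$ touches a defective trial;
- $B$ touches a senior free-box trial not containing $x$.

Write $C_d$ for constants depending only on $d$. For a given $B$, the first two events have probability at most $C_0zV_j(B)+2|B|R^{-d-1}$.

In the third event, a box of generation $i$ with sides $\ell'_k$ has $\prod_k(\ell_k'+\ell_k+1)-\prod_k\ell_k'$ possible positions. Expanding the product and summing over the sides bounds the total weight of such boxes by $C_dz(V_i(B)-1)\le C_dz2^{j-i}V_j(B)$. Summing over $i>j$, $B\ni x$ and $j$ gives
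$$|w_1-e^{-\eta}|\le C_dqz^2+C/R. \tag{21}$$

By Eq. (8) and dominated convergence of Riemann sums,
$$\lim_{\beta\to\infty}\eta=\frac{q\,c_d}{m},\qquad c_d=\int_{(0,\infty)^d}l_1\cdots l_d\,\exp\Bigl\{2-2\prod_k(1+l_k)\Bigr\}\,dl. \tag{22}$$
Take $q=\lceil m\ln(1/w)/c_d\rceil$. As $m$ grows, $qc_d/m\to\ln(1/w)$ and $qz^2\to0$. For large $m$, and then large $\beta$, we get $|w_1-w|<\varepsilon$. Since $w_1>2R^{-d-1}$, the states $\mu_g$ are distinct.

Now let $X$ be a cube of side $r\le R$. By Eqs. (12) and (17), except with probability $C/R$, no defective trial has its hull meeting $X$, and none touches a free-box trial meeting $X$. In that case $\sigma=0$ at all crystalline sites of $X$.

By (iii), $\phi$ is then constant on $X$ unless $X$ is cut by a face plane of $B$ or of $\overline{B'}$. Here $B$ is a free-box trial meeting $X$, and $B'$ is a free-box trial touching $B$. For a cut normal to $a_k$, these boxes have at most
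$$2r\prod_{n\ne k}(\ell_n+r)\qquad\text{and}\qquad 2r\prod_{n\ne k}(\ell'_n+\ell_n+1)$$
positions, respectively. Summing with the weights (10) bounds the expected number of cuts by $Cr/R$. Thus, except with probability $Cr/R$, the cube is either wholly disordered or an ideal crystal. This proves (C).

### 3.6 Global stability

It remains to exclude other equilibrium states. We use the variational principle [18, Ch. 15]: among periodic states, exactly the Gibbs states minimize the grand potential per site.

Let $0\le f\le1$ be a function of $(\xi,s)$ in a cube $X$, invariant under adding a constant $g$ to $s$, and let $f_x$ be its translates. Multiply the weights by $\exp(\kappa\sum_xf_x)$, with $\kappa\ge0$. Denote by $p(\kappa)$ the limiting logarithm of the partition function per site.

Expand this factor as $\prod_x[1+(e^{\kappa f_x}-1)]$. In each term, count all sites of the selected cubes $x+X$ as defects when forming links. Then $f_x$ depends only on the polymer containing its cube, because the other terms of Eq. (14) are constant there. So we again have a polymer gas with nonnegative weights.

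If $e^\kappa-1\le\lambda^{|X|}$, each new defect costs a factor at most $\lambda$. Recording the selected cubes only replaces $N$ by $2N$. All estimates of Sections 3.3 and 3.4 therefore hold, with a threshold for $\beta$ independent of $f$.

As $\kappa\downarrow0$, the weights of polymers with selected cubes decrease to zero, while the others are unchanged. Clans are finite, so the probability that a clan contains such a polymer tends to zero. Hence the finite-volume averages of $f_x$ are continuous at $\kappa=0$, uniformly in $x$ and in the volume. Integrating them over $\kappa$ gives
$$p(\kappa)=p(0)+\kappa\mu_0(f)+o(\kappa). \tag{23}$$

By the variational principle, a translation-invariant Gibbs state $\nu$ satisfies $p(\kappa)\ge p(0)+\kappa\nu(f)$. Thus $\nu(f)\le\mu_0(f)$, and applying this to $1-f$ gives equality.

It follows that any periodic Gibbs state, once averaged over translations and over $G$, equals $|G|^{-1}\sum_g\mu_g$. The state itself is then absolutely continuous with respect to this mixture. Its density is tail measurable [18, Ch. 7], so it is a mixture of the $\mu_g$. This proves (A) and completes the proof of the theorem.

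In particular, every periodic state with another value of $w_1$, including a pure crystal or a pure liquid, has a strictly higher grand potential.

## 4. Chaotic Motion of Phases

We now couple every site to a deterministic thermostat $(u_x,v_x)\in[0,1)\times[0,1]$. The idea of realizing a stochastic lattice dynamics through piecewise affine maps is taken from Gielis and MacKay [19].

The Gibbs law of one site depends on the sites within distance two, which form finitely many environments. For each environment, divide $[0,\frac12)$ into intervals proportional to the conditional probabilities of the site states. Let $J_1,\dots,J_n$ be the intervals of the common refinement, together with $[\frac12,1)$.

In one time step, the site $x$ is *selected* if $u_x<\frac12$ and $u_y\ge\frac12$ at all other sites within distance two. A selected site takes the state indicated by $u_x$. Simultaneously, every thermostat undergoes the dissipative baker map
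$$u_x\mapsto\frac{u_x-\inf J_k}{|J_k|},\qquad v_x\mapsto\frac{v_x+2k-2}{2n}\qquad(u_x\in J_k). \tag{24}$$

This dynamics is autonomous, local and translation invariant. It stretches each $u_x$ by a factor of at least two, and draws each $v_x$ exponentially fast to a Cantor set of dimension $\ln n/\ln 2n$. So it has positive Lyapunov exponents and a strange attractor.

Start with the lattice gas in $\mu_0$ and with independent uniform $u_x$. The successive interval labels are then independent, and the gas follows a stationary Markov chain with transition operator $T$.

Let $\Pi_x$ be conditional expectation given all sites other than $x$. It is an orthogonal projection in $L^2(\mu_0)$. Selected sites do not interact, so their projections commute. Thus $T$ is an average of orthogonal projections, and $0\le T\le1$.

If $Tf=f$, almost all of these projections fix $f$. Every site is selected with positive probability, so $\Pi_xf=f$ for all $x$. Since all conditional probabilities are positive, $f$ is tail measurable and hence constant. By the spectral theorem, $T^tf\to\mu_0(f)$ in $L^2$ for every $f$.

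The chain is therefore mixing. By Birkhoff's theorem and Eq. (5), almost surely and for every $x$,
$$\lim_{t\to\infty}\frac1t\sum_{t'<t}e_x(t')=\mu_0(e_x)=w_1\rho_1(x)+w_2\rho_2+O(R^{-d-1}). \tag{25}$$
The limit is exactly periodic. Likewise, each site is molten for a fraction $w_2$ of the time, so it melts and recrystallizes infinitely often. This is the *heterophase quasiergodicity* assumed in Ref. [1].

The phases are long-lived. A site is refreshed on average once in $\tau_{loc}=2^{5^d}$ steps, independently of temperature. Neighbours are never selected together, so a change of $\phi_x$ requires $\phi_x\ne\phi_{x+a_1}$ just before or just after the step. Given the selected set, both configurations have law $\mu_0$. Property (C) with $r=2$ then yields
$$\mathsf P\bigl(\phi_x\text{ changes during }[0,t]\bigr)\le\frac{Ct}{R\,\tau_{loc}}. \tag{26}$$
Thus $\tau_{coh}\ge cR\,\tau_{loc}$, and both inequalities (2) hold.

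Finally, the instability of the thermostats reaches the phase pattern. Take two copies with the same initial gas configuration and the same $v$. Let their interval labels agree for $t_0$ steps and be independent afterwards. Their initial data differ by at most $2^{-t_0}$ at every site. Yet, with $f_t=T^{t-t_0}\phi_x$,
$$\mathsf P\bigl(\phi_x(t)\ne\phi'_x(t)\bigr)=2\mu_0\bigl(f_t(1-f_t)\bigr)\longrightarrow2w_1w_2. \tag{27}$$
An arbitrarily small perturbation eventually makes the two patterns disagree as often as independent samples do, while the mean crystal lattice stays the same.

## 5. Conclusion

Turbulent crystals exist in short-range lattice gases. For the Hamiltonian (4), at all low temperatures, they are the only pure periodic equilibrium states. The molten fraction and the mean density can lie anywhere between zero and one. In particular, long-range crystalline order can survive when almost the whole sample is molten.

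Two features of the result are optimal. The condition $d\ge2$ is necessary, since finite couplings of finite range have a unique Gibbs state in one dimension [18]. Also, the coherence radius cannot grow faster than exponentially in $\beta$ when the phase is read from the state of a site. Indeed, if a site has $n_0$ states and changing it alters the energy by at most $W$, then neighbouring sites are in different phases with probability at least $e^{-\beta W}/n_0$. Property (C) then forces $R\le Ce^{\beta W}$.

The model was designed for the proof. It has many site states and many-body interactions, and its two phases are exactly degenerate at zero temperature. Its dynamics is thermostatted and does not conserve the particle number, and only a lower bound on $\tau_{coh}$ has been obtained. Whether realistic pair potentials under Hamiltonian motion produce turbulent crystals remains open.

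## References

1. V.I. Yukalov and E.P. Yukalova, *Possibility of turbulent crystals*, arXiv:cond-mat/0110449.
2. D. Ruelle, *Do turbulent crystals exist?*, Physica A **113** (1982) 619.
3. J. Frenkel, *Kinetic Theory of Liquids* (Clarendon, Oxford, 1946).
4. V.I. Yukalov, *Phase transitions and heterophase fluctuations*, Phys. Rep. **208** (1991) 395.
5. V.I. Yukalov and E.P. Yukalova, *Chaotic lattice-gas model*, arXiv:cond-mat/9711283.
6. V.I. Yukalov, *Mesoscopic phase fluctuations: general phenomenon in condensed matter*, arXiv:cond-mat/0308127.
7. V.I. Yukalov and E.P. Yukalova, *Models of mixed matter*, arXiv:2303.04044.
8. V.I. Yukalov and E.P. Yukalova, *Mesoscopic fluctuations in statistical systems*, arXiv:2601.15782.
9. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Ch. 7.
10. A. Barg, Q. He and G. Wang, *A general framework for crystallization in maximal hard-core models*, arXiv:2610.11042.
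11. T. Arak and D. Surgailis, Probab. Theory Relat. Fields **80** (1989) 543; T. Schreiber, arXiv:math/0501228.
12. L. Gayral, M. Sablik and S. Taati, *Characterisation of the set of ground states of uniformly chaotic finite-range lattice models*, arXiv:2302.07326.
13. J. Miękisz and S. Taati, *Quasicrystalline Gibbs states in 4-dimensional lattice-gas models with finite-range interactions*, arXiv:2512.24436.
14. C.N. Likos, K.R. Mecke and H. Wagner, J. Chem. Phys. **102** (1995) 9350.
15. B. Matérn, *Spatial Variation*, 2nd ed. (Springer, Berlin, 1986).
16. R. Kotecký and D. Preiss, Commun. Math. Phys. **103** (1986) 491.
17. R. Fernández, P.A. Ferrari and N.L. Garcia, *Loss network representation of Peierls contours*, Ann. Probab. **29** (2001) 902.
18. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (de Gruyter, Berlin, 2011).
19. G. Gielis and R.S. MacKay, *Coupled map lattices with phase transition*, Nonlinearity **13** (2000) 867.
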